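# A direct proof of the Lupton–Smith theorem on components of function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupton and Smith proved that a group-like action on Y gives free, based and fibre homotopy equivalences between components of map(X,Y). The last two conclusions require X to be finite. We prove all three by explicit formulas, using no theory of fibrations and no theorem on the local structure of function spaces. The finiteness hypothesis is not needed.

## 1. The theorem

Throughout, X is a CW complex with non-degenerate basepoint $x_0$, Y is a countable CW complex, and $I=[0,1]$. Let $M=\operatorname{map}(X,Y)$, with the compact-open topology. Write $M_f$ for the path component of $f$, and $\omega_f\colon M_f\to Y$ for evaluation at $x_0$.

Let G be a group-like space with basepoint $e$ and based inverse map $\iota$, acting homotopy-associatively on Y. We use only the following homotopies, each continuous in all its variables $a,b\in G$ and $y\in Y$:

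$$
a\cdot(b\cdot y)\simeq (ab)\cdot y,\qquad \iota(a)a\simeq e\simeq a\,\iota(a),\qquad e\cdot y\simeq y. \tag{1}
$$

The action is *strictly unital* if $e\cdot y=y$ for all $y$.

**Theorem.** *Let $f\colon X\to Y$ be a map, let $\gamma\colon X\to G$ be a based map, and put $g(x)=\gamma(x)\cdot f(x)$.*

* **(A)** *$M_f$ and $M_g$ are homotopy equivalent.*
* **(B)** *They are based homotopy equivalent, for any choice of basepoints.*
* **(C)** *If the action is strictly unital, then $\omega_f$ and $\omega_g$ are fibre-homotopy equivalent. The equivalences and homotopies can be chosen both to lie over Y and to preserve the basepoints $f$ and $g$.*

### Previous work

This is Theorem 2.4 of Lupton and Smith [LS]. They assume that X and Y are connected and countable, and that X is finite in (B) and (C). Their applications extend results going back to G. W. Whitehead [W]. For later accounts and uses, see [Sm] and [Lee]. I know of no proof of the full theorem other than theirs.

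They prove (A) by translating by $\gamma$, and we keep that argument. Their proof of (B) and (C) rests on five quoted results:

1. Milnor's lemma that M is equi-locally convex when X is compact [Mi, Lemma 3].
2. A local criterion for cofibrations, which then makes every point of M non-degenerate.
3. The theorem that a based map between non-degenerately based spaces is a based equivalence if it is a free one.
4. The theorem that evaluation is a Hurewicz fibration.
5. Dold's theorem that a map of fibrations over a fixed base is a fibre-homotopy equivalence if it is a homotopy equivalence [D, Theorem 6.1].

### What is new

The proof below uses none of these five results. Instead, it corrects the homotopies from (A) on $X\times Y$, before passing to function spaces. Formula (2) makes them lie over Y, and formula (4) makes them based. Parts (B) and (C) then follow from the same calculation, for finite and infinite X alike.

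The argument also gives homotopies that are based and fibrewise *simultaneously*. The definition of fibre-homotopy equivalence in [LS] asks for this, whereas Dold's theorem is an unbased statement.

### What is used

Besides elementary properties of the compact-open topology, we use two standard facts. Their short proofs are included in Section 3.

**(N)** If $B\subset Z$ is a closed cofibration, there are a map $u\colon Z\to I$ with $u^{-1}(0)=B$ and a homotopy $c_t\colon Z\to Z$ rel B, with $c_0=\mathrm{id}$, such that $c_1(z)\in B$ whenever $u(z)<1$.

**(Δ)** The diagonal of $Y\times Y$ is a closed cofibration.

## 2. The proof

### Families

A *family* is a continuous map $\phi\colon X\times Y\to Y$, written $\phi_x(y)$. Families form a monoid under $(\psi\phi)_x=\psi_x\circ\phi_x$, with unit $1_x=\mathrm{id}_Y$. This monoid acts on M by

$$(\phi h)(x)=\phi_x(h(x)).$$

A homotopy $H^t$ of families induces a homotopy $(h,t)\mapsto H^th$ of self-maps of M. It is continuous because $\operatorname{map}(X,-)$ is a functor that preserves finite products.

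Call $\phi$ *unital* if $\phi_{x_0}=\mathrm{id}_Y$, and call a homotopy unital if every stage is. Unital families and homotopies commute with evaluation at $x_0$, so they act over Y.

Write $\theta\simeq_h\theta'$ if there is a homotopy $H^t$ from $\theta$ to $\theta'$ with $H^th=h$ for all $t$. Such a homotopy induces a based homotopy on $(M,h)$.

### Making a homotopy lie over Y

**Lemma 1.** *If $\theta$ is unital and $\theta\simeq1$, then there is a unital homotopy from $\theta$ to $1$.*

*Proof.* Let $H^0=\theta$ and $H^1=1$, and take $u,c_t$ from (N) for $\{x_0\}\subset X$. Run the following three homotopies in succession:

$$
\theta_{c_t(x)},\qquad H^{\,t\,u(x)}_{c_1(x)},\qquad H^{(1-t)u(x)}_{x_0}. \tag{2}
$$

The second ends where the third begins: either $c_1(x)=x_0$, or $u(x)=1$ and both maps are $\mathrm{id}_Y$. The third ends at $\theta_{x_0}=\mathrm{id}_Y$. At $x=x_0$, all three are constantly $\mathrm{id}_Y$. ∎

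### Making a homotopy based

If Y were a topological group, a path $\alpha$ would give a self-map $y\mapsto\alpha(1)\alpha(0)^{-1}y$. The next lemma provides a substitute.

**Lemma 2.** *There is a continuous map $Y^I\times Y\to Y$, written $(\alpha,y)\mapsto P_\alpha(y)$, such that $P_\alpha(\alpha(0))=\alpha(1)$, and $P_\alpha=\mathrm{id}_Y$ whenever $\alpha$ is constant.*

*Proof.* Apply (N) to the diagonal of $Y\times Y$. Call the function $d$ and the homotopy $(p_t,q_t)$. When $d(y,z)<1$, let $\lambda(y,z)$ be the path $p_t(y,z)$ followed by the reverse of $q_t(y,z)$. It runs from $y$ to $z$, depends continuously on them, and is constant if $y=z$.

Define continuous functions of $(\alpha,y)$ by

$$
r=d(y,\alpha(0)),\qquad \varepsilon=\tfrac12\max_{s\in I}d(\alpha(s),\alpha(0)).
$$

When $r<1$, let $\beta$ be $\lambda(y,\alpha(0))$ followed by $\alpha$. This is a path from $y$ to $\alpha(1)$. Set

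$$
P_\alpha(y)=\begin{cases}\beta(1-r/\varepsilon)&\text{if } r<\varepsilon,\\ y&\text{if } r\ge\varepsilon.\end{cases} \tag{3}
$$

If $\alpha$ is constant, then $\varepsilon=0$ and $P_\alpha=\mathrm{id}_Y$. Otherwise $\varepsilon>0$, and $P_\alpha(\alpha(0))=\beta(1)=\alpha(1)$.

The two formulas agree when $r=\varepsilon>0$, so P is continuous away from the set $r=\varepsilon=0$. At a point of that set, $\beta$ is constant at $y$. Since I is compact, all sufficiently nearby paths $\beta$ lie in any given neighbourhood of $y$. In both cases of (3) the value lies on $\beta$, so P is continuous there too. ∎

**Lemma 3.** *If $\theta\simeq1$ and $h\in M$, then there is a family $\pi\simeq1$ with $\pi\theta\simeq_h1$. If $\theta$ is unital, then $\pi$ and both homotopies can be taken unital.*

*Proof.* Choose $H^t$ from $\theta$ to $1$. If $\theta$ is unital, choose H unital by Lemma 1. We push $H^t_x(h(x))$ back to $h(x)$ along the rest of its own track. That is, put

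$$
\pi^t_x=P_{\alpha_{x,t}},\qquad\text{where}\quad \alpha_{x,t}(s)=H_x^{\max(s,t)}(h(x)). \tag{4}
$$

By Lemma 2, $\pi^tH^th=h$ for all $t$. The paths $\alpha_{x,1}$ are constant, so $\pi^1=1$. Thus $\pi=\pi^0$ works, with homotopies $\pi^t$ and $\pi^tH^t$. If H is unital, the paths $\alpha_{x_0,t}$ are constant, so every $\pi^t$ is unital. ∎

### Proof of the theorem

Define families

$$\phi_x(y)=\gamma(x)\cdot y,\qquad \psi_x(y)=\iota(\gamma(x))\cdot y.$$

Then $\phi f=g$, and (1) gives $\psi\phi\simeq1\simeq\phi\psi$. So $\phi$ is a self-equivalence of M and restricts to an equivalence $M_f\to M_g$. This proves **(A)**.

Apply Lemma 3 to $\psi\phi$ and $f$, and put $\chi=\pi\psi$. Then

$$\chi\phi\simeq_f1. \tag{5}$$

In particular $\chi g=f$, so $\phi\chi g=g$. Since $\phi\chi\simeq\phi\psi\simeq1$, Lemma 3 also gives a family $\rho$ with $\rho\phi\chi\simeq_g1$. It follows that $\rho g=g$, and

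$$
\phi\chi\ \simeq_g\ (\rho\phi\chi)\phi\chi\ =\ \rho\phi(\chi\phi)\chi\ \simeq_g\ \rho\phi\chi\ \simeq_g\ 1. \tag{6}
$$

The middle homotopy fixes $g$ because $\chi g=f$, the homotopy (5) fixes $f$, and $\rho\phi f=g$. By (5) and (6), $\phi$ and $\chi$ are inverse based homotopy equivalences between $(M_f,f)$ and $(M_g,g)$. This proves **(B)** for these basepoints.

If the action is strictly unital, then $\phi$ and $\psi$ are unital, because $\gamma(x_0)=e=\iota(e)$. By Lemma 3, every family and homotopy in (5) and (6) can then be taken unital, so they all act over Y. This proves **(C)**.

Finally, to obtain (B) for arbitrary basepoints $f'\in M_f$ and $g'\in M_g$, choose a homotopy from $\phi f'$ to $g'$, with tracks $\alpha_x$. The family $\kappa_x=P_{\alpha_x}$ is homotopic to $1$, by shrinking the tracks to constant paths. Hence $\kappa\phi$ still has homotopy inverse $\psi$, and it sends $f'$ to $g'$. The argument for (5) and (6) now applies with $\kappa\phi,f',g'$ in place of $\phi,f,g$. ∎

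## 3. The two standard facts

These proofs use only that CW pairs have the homotopy extension property [H, Proposition 0.16], and that a product of two countable CW complexes is a CW complex [H, Theorem A.6].

*Proof of* (N), following Strøm [St]. Let $(z,t)\mapsto(c_t(z),\tau_t(z))$ be a retraction of $Z\times I$ onto $Z\times0\cup B\times I$. Put $u(z)=\max_t\,(t-\tau_t(z))$, which vanishes on B. If $u(z)<1$, then $\tau_1(z)>0$, so $c_1(z)\in B$. If $u(z)=0$, then $c_t(z)\in B$ for every $t>0$, so $z\in B$ because B is closed. ∎

*Proof of* (Δ); for this result see Dyer–Eilenberg [DE] and Lewis [Lew]. The diagonal is closed because Y is Hausdorff. Given a map on $Y\times Y$ and a homotopy of its restriction to the diagonal, extend the homotopy over the product cells in order of dimension. Use cubes as the domains of the characteristic maps.

An open cell $\sigma\times\sigma'$ with $\sigma\ne\sigma'$ misses the diagonal, so the homotopy is prescribed only on the boundary of its cube. For $\sigma\times\sigma$, it is prescribed, compatibly, on the boundary and the diagonal of $I^n\times I^n$. In both cases the prescribed set is a subcomplex of the triangulation of the cube by the hyperplanes $t_i=t_j$. So the homotopy extends. ∎

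## 4. Remarks

**Orbits.** The theorem says that the free and based homotopy types of $M_f$ depend only on the orbit of $[f]$ under $[X,G]$. For strictly unital actions, so does the fibre-homotopy type of $\omega_f$. The three surjections of [LS, Corollary 2.5] therefore hold without assuming that X is finite.

**The earlier method does not extend to infinite X.** Let X be a countably infinite wedge of circles and let $Y=S^2$. Every neighbourhood of any $h\in M$ contains all maps that agree with $h$ on some finite subwedge. Varying $h$ on one further circle gives a loop in that neighbourhood whose associated map $S^1\times S^1\to S^2$ has degree one. This loop is essential in M, so no neighbourhood of $h$ contracts in M. By (N), every point of M is degenerate.

**Sources of the ideas.** Lemma 1 is an explicit form of the familiar fact that a freely null-homotopic based map from a non-degenerately based space is based null-homotopic. Controlling a construction by a function that vanishes exactly on constant paths, as in (3), comes from the regular lifting functions of Hurewicz [Hu] and Tulley [T]. Taking a left inverse twice, as in (6), is a standard device; compare [H, Proposition 0.19]. The contribution here is the pointwise correction (4) and the resulting proof of the theorem.

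## References

[D] A. Dold, Partitions of unity in the theory of fibrations, *Ann. of Math.* 78 (1963), 223–255.

[DE] E. Dyer and S. Eilenberg, An adjunction theorem for locally equiconnected spaces, *Pacific J. Math.* 41 (1972), 669–685.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[Hu] W. Hurewicz, On the concept of fiber space, *Proc. Nat. Acad. Sci. U.S.A.* 41 (1955), 956–961.

[Lee] J.-H. Lee, Certain homotopy properties related to $\operatorname{map}(\Sigma^n\mathbb CP^2,S^m)$, arXiv:1501.03242.

[Lew] L. G. Lewis, Jr., When is the natural map $X\to\Omega\Sigma X$ a cofibration?, *Trans. Amer. Math. Soc.* 273 (1982), 147–155.

[LS] G. Lupton and S. B. Smith, Criteria for components of a function space to be homotopy equivalent, *Math. Proc. Cambridge Philos. Soc.* 145 (2008), 95–106. Numbering follows arXiv:math/0609650.

[Mi] J. Milnor, On spaces having the homotopy type of a CW-complex, *Trans. Amer. Math. Soc.* 90 (1959), 272–280.

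[Sm] S. B. Smith, The homotopy theory of function spaces: a survey, arXiv:1009.0804.

[St] A. Strøm, Note on cofibrations, *Math. Scand.* 19 (1966), 11–14; Note on cofibrations II, *Math. Scand.* 22 (1968), 130–142.

[T] P. Tulley, On regularity in Hurewicz fiber spaces, *Trans. Amer. Math. Soc.* 116 (1965), 126–134.

[W] G. W. Whitehead, On products in homotopy groups, *Ann. of Math.* 47 (1946), 460–475.
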